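# Sharp and two-sided error estimates for quasi-projection operators in weighted $L_p$ spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kolomoitsev and Skopina bounded the weighted $L_p$ error of a band-limited quasi-projection operator by the $n$-th modulus of smoothness. They assumed that the Fourier transforms of the generators have more than $n+d+p\alpha$ derivatives near the origin. We find the critical smoothness exponent, which is $n+\alpha$ for $p=2$, and allow $p=\infty$ and generators that are not band-limited. We also give a necessary and sufficient condition for the error to be equivalent to the modulus, in every dimension and for every dilation matrix.

## 1. Introduction and results

Throughout, $n\in\mathbb N$, $1\le p\le\infty$, $1/p+1/q=1$, and
$$\theta=|2/p-1|,\qquad \langle x\rangle=1+|x|,\qquad \|f\|_{p,u}=\|fu\|_{L_p(\mathbb R^d)},\qquad \hat f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}dx .$$
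$C^\gamma$ is the Hölder class. We write $\varphi\in\mathcal L_{p,v}$ if $\sum_{k\in\mathbb Z^d}|\varphi v|(\cdot+k)\in L_p([0,1]^d)$. Let $M$ be a real $d\times d$ matrix whose eigenvalues have modulus greater than 1. Put
$$Q_jf=|\det M|^j\sum_{k\in\mathbb Z^d}\langle f,\tilde\varphi(M^j\cdot-k)\rangle\,\varphi(M^j\cdot-k),\qquad \Omega_n(f,M^{-j})_{p,u}=\sup_{|M^jh|<1}\|\Delta_h^nf\|_{p,u}.$$
We study the inequalities
$$\|f-Q_jf\|_{p,1/w}\le C\,\Omega_n(f,M^{-j})_{p,1/w},\tag{J}$$
$$\Omega_n(f,M^{-j})_{p,1/w}\le C\,\|f-Q_jf\|_{p,1/w},\tag{L}$$
with $C$ independent of $f\in L_{p,1/w}$ and $j\ge0$.

### 1.1. Previous results

The class $\mathcal W^\alpha$ of [1] consists of the continuous even weights $w\ge1$ with $w(x+y)\le w^*(y)w(x)$. Here $w^*$ is even, $w^*\lesssim\langle\cdot\rangle^\alpha$, and $w^*(M^{-j}\cdot)\lesssim_M w^*$ for each dilation $M$.

Kolomoitsev and Skopina [1, Theorem 9] proved (J) for $p<\infty$ and $w\in\mathcal W^\alpha$ under these assumptions:

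- $\varphi\in\mathcal L_{p,w^*}\cap L_2$, $\tilde\varphi\in\mathcal L_{q,w^*}$ and $\operatorname{supp}\hat\varphi\subset(-1,1)^d$;
- $1-\hat\varphi\overline{\hat{\tilde\varphi}}=O(|\xi|^n)$;
- both Fourier transforms are $C^\gamma$ near $0$ for an integer $\gamma>n+d+p\alpha$.

Their Theorem 19 is an analogue for sinc-type $\varphi$ and diagonal $M$. Nguyen and Unser [2] proved the approximation order $n$ in power-weighted Sobolev spaces under the Strang–Fix conditions, with $\tilde\varphi$ dual to $\varphi$.

Several sufficient conditions for converse estimates are known.

- The paper [3] proves unweighted estimates by Fourier multipliers, including (L) in special cases such as the Kantorovich–Kotelnikov operator.
- Acar and Draganov [4] and Draganov [5] proved one-dimensional converse inequalities with two error terms on the right.
- Kolomoitsev [6] proved one-term converse inequalities for Kantorovich-type operators on $\mathbb T$ and $\mathbb R$. He works in Banach lattices with uniformly bounded Steklov means, which for weighted $L_p$ means Muckenhoupt weights.
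- Spectral lower bounds for the Schoenberg operator on $[0,1]$ appear in [7].

### 1.2. New results

Define the *symbol*
$$a(\xi)=\sum_{k\in\mathbb Z^d}\langle\varphi,\tilde\varphi(\cdot-k)\rangle e^{-2\pi ik\cdot\xi}$$
and the exponent
$$\gamma_*=\alpha+\max\Big\{n,\ \frac{nd}{2n+(1-\theta)d}\Big\}.$$
Our hypotheses are as follows.

**(W)** The weight $w\ge1$ is continuous, and $w(x+M^{-j}y)\le v(y)w(x)$ for all $x,y$ and $j\ge 0$. Here $v$ is measurable, even and submultiplicative, with $1\le v\lesssim\langle\cdot\rangle^\alpha$ and $\alpha\ge0$.

**(G)** $\varphi\in\mathcal L_{p,v}$, $\tilde\varphi\in\mathcal L_{q,v}$, and one of the following holds:

- (G1) $\hat\varphi$ vanishes on the $\delta$-neighbourhood of $\mathbb Z^d\setminus\{0\}$ for some $\delta>0$;
- (G2) $\varphi\in\mathcal L_{p,\langle\cdot\rangle^{\alpha+n}}$, and $D^\beta\hat\varphi=0$ on $\mathbb Z^d\setminus\{0\}$ for $|\beta|<n$.

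**(S)** $1-a(\xi)=O(|\xi|^n)$, and $a$ is $C^\gamma$ near $0$, where either

- $\gamma>\alpha+\max\{n,\theta d/2\}$, or
- $v\asymp\langle\cdot\rangle^\alpha$ and $\gamma>\gamma_*$.

We always have $\gamma_*\le\alpha+\max\{n,\theta d/2\}$, with equality if $\theta d\le 2n$ or $\theta=1$.

**Theorem 1.** *Assume (W), (G) and (S).*

*(a) Inequality (J) holds.*

*(b) If $d=1$, then (L) holds if and only if*
$$|1-a(\xi)|\gtrsim\operatorname{dist}(\xi,\mathbb Z^d)^n,\qquad \xi\in\mathbb R^d.\tag{E}$$

*(c) If $d\ge2$, then (L) holds if and only if (E) holds, $1<p<\infty$, and*
$$\sup_{j\ge0}\ \sup_{B\text{ ball}}\ \frac1{|M^{-j}B|}\Big(\int_{M^{-j}B}w^{-p}\Big)^{1/p}\Big(\int_{M^{-j}B}w^{q}\Big)^{1/q}<\infty.\tag{A}$$

Part (a) contains [1, Theorem 9]. Indeed, for $w\in\mathcal W^\alpha$ take $v(y)=\sup_{j,x,\pm}w(x\pm M^{-j}y)/w(x)\lesssim w^*(y)$. Under (G1), $a=\hat\varphi\overline{\hat{\tilde\varphi}}$ near $0$, by (2) below. Part (a) also covers the projections of [2], for which $a\equiv1$.

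**Theorem 2 (the exponent is optimal).** *Let $\alpha>0$ and $0<\gamma<\gamma_*$. There are $w\in\mathcal W^\alpha$ with $w^*=\langle\cdot\rangle^\alpha$ and $\varphi,\tilde\varphi\in\mathcal L_{\infty,w^*}$ such that:*

- *$\hat\varphi,\hat{\tilde\varphi}\in C^\gamma(\mathbb R^d)$ are supported in $\{|\xi|\le1/4\}$, and $1-a=O(|\xi|^n)$;*
- *for every $M$ and every fixed $j$, (J) fails for every constant $C$.*

For power weights, (A) can be made explicit. Consider the complex Jordan blocks of $M$ whose eigenvalues have the least modulus. Let $\kappa(M)$ be the number of blocks of the largest size among these.

**Corollary 3.** *Let $d\ge2$, $w=\langle\cdot\rangle^\alpha$ and $v=C\langle\cdot\rangle^\alpha$. Assume (G), (S) and (E). Then*
$$\|f-Q_jf\|_{p,1/w}\asymp\Omega_n(f,M^{-j})_{p,1/w}$$
*if and only if $1<p<\infty$ and $\alpha<\kappa(M)/p$.*

For example, let $\varphi$ be a centred tensor-product B-spline of order at least 2, and let $\tilde\varphi=\mathbf 1_{[-1/2,1/2]^d}$. The coefficients of $a$ are nonnegative, even, sum to 1, and are positive at $\pm e_i$. So (S) and (E) hold with $n=2$. For $d=1$ the error of this Kantorovich operator is equivalent to $\Omega_2$ for all $p$ and $\alpha$. For $d=2$ and $1<p<\infty$, the exact range is $\alpha<2/p$ if $M=2I$, and $\alpha<1/p$ if $M=\operatorname{diag}(2,3)$.

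Finally, as in [1], write $\varphi\in\mathcal B$ if $\hat\varphi$ is $C^d$ on a closed box with sides parallel to the axes and vanishes outside it.

**Corollary 4.** *Let $1<p<\infty$ and assume (W) with $\alpha<1$. Let $\varphi\in\mathcal B$, $\operatorname{supp}\hat\varphi\subset(-1,1)^d$ and $\tilde\varphi\in\mathcal L_{q,v}$. Suppose that $\hat\varphi,\hat{\tilde\varphi}$ are $C^\gamma$ near $0$, with $\gamma$ as in (S), and that $1-\hat\varphi\overline{\hat{\tilde\varphi}}=O(|\xi|^n)$. If $w^{-p}$ is uniformly in $A_p(\mathbb R)$ on the lines parallel to the vectors $M^{-j}e_i$, then (J) holds.*

For diagonal $M$ this is the weight condition of [1, Theorem 19], so that theorem is improved as well. For $w=\langle\cdot\rangle^\alpha$ with $\alpha<1/p$, the condition holds for every $M$.

The optimality in Theorem 2 concerns the class of weights, not each individual weight. We do not decide the endpoint $\gamma=\gamma_*$.

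## 2. Reduction to a convolution on $\mathbb Z^d$

### 2.1. Preliminaries

The weights $u_j=1/w(M^{-j}\cdot)$ satisfy
$$0<u\le1,\qquad u(x+y)\le v(y)u(x).\tag{1}$$
By a change of variables, (J) and (L) at level $j$ are the same inequalities for $Q=Q_0$ with the weight $u_j$. We therefore fix a continuous $u$ satisfying (1). Unless stated otherwise, implicit constants do not depend on $u$. We write $\|\cdot\|$ for the norms of both $L_{p,u}$ and $\ell_{p,u}(\mathbb Z^d)$.

We use the Johnen–Scherer equivalence
$$\Omega_n(f,I)_{p,u}\asymp K(f):=\inf_g\Big(\|f-g\|+\sum_{|\beta|=n}\|D^\beta g\|\Big);$$
see [8, Ch. 5, Theorem 4.12] and, for weights, [1, Proposition 6]. Its proof by Steklov means uses only bounds for translations by vectors of bounded length. So it is uniform under (1).

Put
$$S_\psi c=\sum_kc_k\psi(\cdot-k),\qquad \Lambda_\psi f=(\langle f,\psi(\cdot-k)\rangle)_k.$$
Young's inequality on $\mathbb Z^d$ and duality give the standard bounds (cf. [1, Propositions 13, 14])
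$$\|S_\psi c\|\lesssim\|c\|\quad(\psi\in\mathcal L_{p,v}),\qquad \|\Lambda_\psi f\|\lesssim\|f\|\quad(\psi\in\mathcal L_{q,v}).$$
With $S=S_\varphi$ and $\Lambda=\Lambda_{\tilde\varphi}$ we have $Q=S\Lambda$.

Let $\mathbb W_v$ be the algebra of symbols $b(\xi)=\sum b[k]e^{-2\pi ik\cdot\xi}$ with finite norm $\sum|b[k]|v(k)$. It contains $C^\infty(\mathbb T^d)$. The operator $b(D)f=\sum b[k]f(\cdot-k)$ is bounded on $\ell_{p,u}$, $L_{p,u}$ and $\mathcal L_{p,v}$. It commutes with $S_\psi$ and $\Lambda_\psi$.

The weighted Wiener lemma says that a nowhere vanishing element of $\mathbb W_v$ is invertible. It follows that $\chi/b\in\mathbb W_v$ if $\chi$ is smooth and $b\in\mathbb W_v$ has no zero on $\operatorname{supp}\chi$. Indeed, $\chi/b=\chi\bar b/(|b|^2+\chi_1)$, where $\chi_1\ge0$ is smooth, vanishes on $\operatorname{supp}\chi$, and is positive on the zeros of $b$.

Hölder's inequality gives $a\in\mathbb W_v$, and $\Lambda S=a(D)$. Moreover,
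$$a(\xi)=\int\Big[\sum_k\varphi(x+k)e^{-2\pi i(x+k)\cdot\xi}\Big]\overline{\tilde\varphi(x)}e^{2\pi ix\cdot\xi}dx.\tag{2}$$
The bracket has Fourier coefficients $\hat\varphi(\xi+k)$, $k\in\mathbb Z^d$. Thus $a=\hat\varphi\overline{\hat{\tilde\varphi}}$ near $0$ under (G1), and at $0$ under (G2). Since $a(0)=1$, we get $\hat{\tilde\varphi}(0)\ne0$.

Fix an even smooth $\eta:\mathbb R^d\to[0,1]$ with $\eta=1$ for $|\xi|\le1$ and $\eta=0$ for $|\xi|\ge2$. Put $\eta_l=\eta(2^l\cdot)$ and define $\Phi$ by $\hat\Phi=\eta_3$. When a function supported in $\{|\xi|\le1/4\}$ is used as a symbol, we mean its periodization.

Let $z_i(\xi)=1-e^{-2\pi i\xi_i}$ and $\nabla_i=z_i(D)$, and put
$$|c|_n=\sum_{|\beta|=n}\|\nabla^\beta c\|.$$
Off $\mathbb Z^d$ we have
$$1=\sum_{i=1}^dz_i^n\zeta_i,\qquad \zeta_i=\bar z_i^{\,n}\big/\big(|z_1|^{2n}+\dots+|z_d|^{2n}\big).\tag{3}$$
In particular, $1-\eta_l=\sum_i z_i^nb_i$ with smooth periodic $b_i$.

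### 2.2. Three comparisons

**Lemma 5.** *For $f\in L_{p,u}$ and $c\in\ell_{p,u}$,*
$$\text{(i) } |\Lambda f|_n\lesssim K(f),\qquad\text{(ii) } K(Sc)\lesssim|c|_n,\qquad\text{(iii) } \|f\|\lesssim\|\Lambda f\|+K(f).$$

*Proof.* (i) We have $\nabla^\beta\Lambda f=\Lambda\nabla^\beta f$, and $\|\nabla^\beta f\|\lesssim\|f-g\|+\|D^\beta g\|$ for every $g$.

(ii) We claim that
$$\varphi=b(D)\Phi+\sum_{|\beta|=n}\nabla^\beta\varphi_\beta,\qquad b\in\mathbb W_v,\quad\varphi_\beta\in\mathcal L_{p,v}.\tag{4}$$
This suffices. Indeed, $\xi_i/z_i(\xi)$ is smooth near $\operatorname{supp}\hat\Phi$, so $D^\beta\Phi=\nabla^\beta\Phi_\beta$ with a Schwartz function $\Phi_\beta$. Taking $g=S_\Phi b(D)c$ gives
$$K(Sc)\le\sum_{|\beta|=n}\big(\|S_{\varphi_\beta}\nabla^\beta c\|+\|S_{\Phi_\beta}b(D)\nabla^\beta c\|\big)\lesssim|c|_n.$$

To prove (4), take $l$ large and $b=\eta_l\hat\varphi$. Its coefficients are $(\check\eta_l*\varphi)(k)$, so $b\in\mathbb W_v$. The function $\rho=\varphi-b(D)\Phi\in\mathcal L_{p,v}$ has Fourier transform $(1-\eta_l)\hat\varphi$.

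Under (G1), $\hat\rho$ vanishes on the $2^{-l}$-neighbourhood of $\mathbb Z^d$. So $\rho=(1-\eta_{l+1})(D)\rho$, and (3) gives (4).

Under (G2), $\rho\in\mathcal L_{p,\langle\cdot\rangle^{\alpha+n}}$ and $D^\beta\hat\rho=0$ on $\mathbb Z^d$ for $|\beta|<n$. Thus all Fourier coefficients of $\sum_k(x+k)^\beta\rho(x+k)$ vanish. Hence, for almost every $x$, the sequence $(\rho(x+k))_k$ annihilates polynomials of degree less than $n$.

Let $\delta_k$ be the unit sequence at $k$. Telescope $\delta_k-\delta_0$ along a monotone lattice path, and iterate $n$ times. This gives
$$\delta_k=\sum_{|\beta|<n}p_\beta(k)\nabla^\beta\delta_0+\sum_{|\beta|=n}\nabla^\beta y_{k,\beta},$$
where $y_{k,\beta}$ is supported in $\{|k'|\le|k|\}$ and $\|y_{k,\beta}\|_{\ell_1}\lesssim\langle k\rangle^n$. The $p_\beta(k)$ are the Taylor coefficients of $\prod_i(1-z_i)^{k_i}$ at $z=0$. So they are polynomials in $k$ of degree $|\beta|$. Therefore (4) holds with
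$$\varphi_\beta(x+k')=\sum_k\rho(x+k)y_{k,\beta}(k'),\qquad x\in[0,1)^d,\ k'\in\mathbb Z^d.$$
These functions lie in $\mathcal L_{p,v}$, because
$$\sum_{k'}|\varphi_\beta(x+k')|\langle k'\rangle^\alpha\lesssim\sum_k|\rho(x+k)|\langle k\rangle^{\alpha+n}.$$

(iii) Choose $l\ge4$ with $\hat{\tilde\varphi}\ne0$ on $\operatorname{supp}\eta_l$. As above, $b=\eta_3\overline{\hat{\tilde\varphi}}$ lies in $\mathbb W_v$. Hence $\psi_1=(\eta_l/b)(D)\Phi$ belongs to $\mathcal L_{\infty,v}$, and $\hat\psi_1=\eta_l/\overline{\hat{\tilde\varphi}}$.

Let $\hat\psi=\eta_{l+1}$. Poisson summation gives $S_{\psi_1}\Lambda h=h$ for every translate $h$ of $\psi$. By Fubini's theorem the same holds for $h=\psi*f$. Thus
$$\|f\|\lesssim\|f-\psi*f\|+\|\Lambda(\psi*f)\|\lesssim\|f-\psi*f\|+\|\Lambda f\|.$$
The Schwartz function $\psi$ has integral 1, and its higher moments vanish. Taylor's formula and (1) therefore give $\|f-\psi*f\|\lesssim K(f)$. ∎

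### 2.3. Transference

**Lemma 6.** *The inequality $\|f-Qf\|\lesssim K(f)$ follows from*
$$\|(1-a)(D)c\|\lesssim|c|_n\qquad(c\in\ell_{p,u}).\tag{5}$$
*The inequality $K(f)\lesssim\|f-Qf\|$ is equivalent to*
$$|c|_n\lesssim\|(1-a)(D)c\|\qquad(c\in\ell_{p,u}).\tag{6}$$

*Proof.* Put $c=\Lambda f$ and $g=f-Qf=f-Sc$. Then $\Lambda g=(1-a)(D)c$. Under (5), Lemma 5 gives
$$\|g\|\lesssim\|\Lambda g\|+K(f)+K(Sc)\lesssim|c|_n+K(f)\lesssim K(f).$$
Under (6),
$$K(f)\le\|g\|+K(Sc)\lesssim\|g\|+\|\Lambda g\|\lesssim\|g\|.$$
Conversely, assume the lower estimate. Given $c$, put $f=Sc$. Then $c=(1-a)(D)c+\Lambda f$ and $f-Qf=S(1-a)(D)c$. Hence
$$|c|_n\lesssim\|(1-a)(D)c\|+K(f)\lesssim\|(1-a)(D)c\|.\qquad∎$$

Reducing a converse inequality to the range of the operator is also the starting point in [6].

## 3. The multiplier estimate and Theorem 1(a)

Decreasing $\gamma$ slightly, we assume that it is not an integer.

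**Lemma 7.** *Let $\gamma$ be as in (S). Let $r\in\mathbb W_v\cap C^\gamma(\mathbb T^d)$, with $D^\nu r(0)=0$ for $|\nu|<\gamma$. Then there is $\varepsilon>0$ such that*
$$\|(r\eta_l)(D)c\|\lesssim2^{-\varepsilon l}|c|_n\qquad(l\ge3).$$

*Proof.* Fix $l$ and $i$. Put $h=2^{-ln}(\eta_l-\eta_{l+1})\zeta_i$ and $m=rh$. The main step is the bound
$$\|m(D)\|_{\ell_{p,u}\to\ell_{p,u}}\lesssim2^{-l(n+\varepsilon)}.\tag{7}$$

*Decomposition.* The functions $h(2^{-l}\cdot)$ form a bounded set in $C_c^\infty$. By Taylor's formula, the functions $2^{l\gamma}r(2^{-l}\cdot)$ are bounded in $C^\gamma(\{|\xi|\le3\})$. So
$$\|m\|_{C^\gamma}\lesssim1,\qquad\|m\|_\infty\lesssim2^{-l\gamma},\qquad|\operatorname{supp}m|\lesssim2^{-ld}.$$
Consequently, differences with step $y$ of the derivatives of $m$ of order $\lfloor\gamma\rfloor$ are $O(|y|^{\gamma-\lfloor\gamma\rfloor})$ in $L_\infty$. In $L_2$ the same bound holds with an extra factor $2^{-ld/2}$.

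Write $m=\sum_{t\ge l}m_t$, where
$$m_l[k]=m[k]\eta(2^{-l}k),\qquad m_t[k]=m[k]\big(\eta(2^{-t}k)-\eta(2^{1-t}k)\big)\quad(t>l).$$
Multiplying the coefficients by $\eta(2^{-t}k)$ convolves $m$ with $2^{td}\hat\eta(2^t\cdot)$. This kernel has integral 1 and vanishing higher moments. So Taylor's formula gives
$$\|m_t\|_\infty\lesssim2^{-t\gamma},\qquad\|m_t\|_{L_2(\mathbb T^d)}\lesssim2^{-t\gamma-ld/2}.$$
By the Cauchy–Schwarz inequality, $\|m_t\|_{\mathbb W_1}\lesssim2^{-t\gamma+(t-l)d/2}$.

*Norms of the pieces.* Let $N_t$ be the norm of $m_t(D)$ on $\ell_{p,u}$. Its kernel is supported in $|k|\le2^{t+1}$. Partition $\mathbb Z^d$ into cubes of side $2^t$. On the fivefold enlargement of each cube, $\max u/\min u\lesssim2^{t\alpha}$. Hence $N_t$ is at most $C2^{t\alpha}$ times the unweighted norm. Put $s=\gamma-\alpha$, so that $s>n$. The Riesz–Thorin theorem gives
$$N_t\lesssim2^{t\alpha}\|m_t\|_{\mathbb W_1}^{\theta}\|m_t\|_\infty^{1-\theta}\lesssim2^{-ts+\theta(t-l)d/2}.\tag{8}$$
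If $s>\theta d/2$, then $\sum_tN_t\lesssim2^{-ls}$, and (7) follows.

Otherwise the second alternative in (S) holds. That is, $v\asymp\langle\cdot\rangle^\alpha$ and
$$\frac{nd}{2n+(1-\theta)d}<s\le\frac{\theta d}2.$$
This forces $\theta<1$ and $s<d/2$. Put $\tau=d/(d-2s)>1$. The left inequality says exactly that $\tau(1-\theta)s>n$.

Since $r\in\mathbb W_v$, we have $\sum_{|k|\ge R}|r[k]|\lesssim R^{-\alpha}$. Also $|h[k]|\lesssim_N2^{-ld}\langle2^{-l}k\rangle^{-N-d}$ for all $N$. Thus, for $t\ge\tau l$ and $N$ large,
$$\|m_t\|_{\mathbb W_1}\le\sum_{|k|\ge2^{t-1}}|m[k]|\lesssim2^{-t\alpha}+2^{-N(t-l)}\lesssim2^{-t\alpha}.$$
For these $t$, the first inequality in (8) gives $N_t\lesssim2^{-t(1-\theta)s}$.

For $l\le t\le\tau l$, the last expression in (8) is nondecreasing in $t$, and at $t=\tau l$ it equals $2^{-l\tau(1-\theta)s}$. Therefore $\sum_tN_t\lesssim l\,2^{-l\tau(1-\theta)s}$. This proves (7).

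*Summation.* By (3) and (7), for $L>l$,
$$\|(r(\eta_l-\eta_L))(D)c\|\lesssim2^{-\varepsilon l}|c|_n.$$
As $L\to\infty$, $r\eta_L\to0$ uniformly. For $p<\infty$, use Fatou's lemma for finitely supported $c$, and then density. For $p=\infty$ we have $\theta=1$, so (8) also bounds $\|m_t\|_{\mathbb W_v}$. The symbols then converge in $\mathbb W_v$. ∎

**Proof of Theorem 1(a).** Let $P$ be the Taylor polynomial of $1-a$ at $0$ of order $\lfloor\gamma\rfloor$. It has no terms of degree less than $n$. Fix $l_0\ge4$ such that $a$ is $C^\gamma$ near $\operatorname{supp}\eta_{l_0}$. Write
$$1-a=b_0+r+(1-a)(1-\eta_{l_0}),\qquad b_0=P\eta_{l_0},\quad r=(1-a-P)\eta_{l_0}.\tag{9}$$
Since $\xi_i/z_i$ is smooth near $\operatorname{supp}\eta_{l_0}$, we have $b_0=\sum_{|\beta|=n}z^\beta b_\beta$ with smooth $b_\beta$. By (3), the last term of (9) has the same form with coefficients in $\mathbb W_v$. Lemma 7 applies to $r=r\eta_3$. This proves (5), and Lemma 6 gives (J). ∎

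## 4. Proof of Theorem 1(b) and (c)

By Lemma 6, (L) is equivalent to (6) holding uniformly for $u=u_j$. From (9) and Lemma 7, for $l>l_0$,
$$\|(1-a)(D)c-b_0(D)c\|\lesssim2^{-\varepsilon l}|c|_n\qquad\text{whenever }c=\eta_l(D)c.\tag{10}$$

Let $P_n$ be the homogeneous part of $P$ of degree $n$. If (E) holds, then $P_n(\xi)\ne0$ for $\xi\ne0$. In that case we take $l_0$ so large that $|P(\xi)|\gtrsim|\xi|^n$ on $\operatorname{supp}\eta_{l_0}$.

### 4.1. Sufficiency

For $|\beta|=n$ put $\mu=z^\beta\eta_{l_0+1}/P$. We claim that $\mu(D)$ is bounded on $\ell_{p,u_j}$, uniformly in $j$.

If $d=1$, then $\mu$ is smooth, and the claim is clear.

If $d\ge2$, then $|D^\nu\mu(\xi)|\lesssim_\nu|\xi|^{-|\nu|}$ for all $\nu$. By the weighted Mikhlin theorem [9], the Fourier multiplier $T_\mu$ on $\mathbb R^d$ is bounded on $L_{p,u}$ when $1<p<\infty$ and $u^p\in A_p$. The bound is uniform when the $A_p$ constants are bounded. Condition (A) says precisely that the $A_p$ constants of the $u_j^p$ are bounded. For rapidly decreasing sequences $g$ we have $\mu(D)g=\Lambda_\Phi T_\mu S_\Phi g$, so the claim follows.

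Since $z^\beta\eta_{l_0+1}=\mu b_0$, we obtain (by density, if $d\ge2$)
$$|\eta_{l_0+1}(D)c|_n\lesssim\|b_0(D)c\|\qquad(c\in\ell_{p,u}).$$
Apply this and (10) to $c'=\eta_{l+1}(D)c$, where $l>l_0$. With $C$ independent of $l$,
$$|c'|_n\le C\|(1-a)(D)c'\|+C2^{-\varepsilon l}|c'|_n.$$
Fix $l$ so large that the last term can be absorbed. Then $|c'|_n\lesssim\|(1-a)(D)c\|$.

By (E) and Wiener's lemma, $(1-\eta_{l+1})/(1-a)\in\mathbb W_v$. So $|c-c'|_n\lesssim\|c-c'\|\lesssim\|(1-a)(D)c\|$. This proves (6).

### 4.2. Necessity of (E)

Let $c_R(k)=e^{2\pi ik\cdot\xi-|k|/R}$. For $b\in\mathbb W_v$, dominated convergence gives
$$\frac{\|b(D)c_R-b(\xi)c_R\|}{\|c_R\|}\le\sum_k|b[k]|\min\{e^{|k|/R}-1,\ 1+v(k)\}\longrightarrow0\qquad(R\to\infty).$$
So (6) implies $\sum_{|\beta|=n}|z(\xi)^\beta|\lesssim|1-a(\xi)|$, which is (E).

### 4.3. Necessity of $1<p<\infty$ and (A) when $d\ge2$

Assume (6). By (10), we can fix $l>l_0$ such that $|c|_n\lesssim\|b_0(D)c\|$ whenever $c=\eta_l(D)c$. Now put $\mu=z_1^n\eta_{l+1}/P$.

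*Step 1: $\mu(D)$ is bounded.* For finitely supported $g$ and $L>l+1$, take $c=\big((\eta_{l+1}-\eta_L)/P\big)(D)g$. Since $u\le1$,
$$\|(\mu(1-\eta_L))(D)g\|\lesssim\|g\|+\|\eta_L(D)g\|_{\ell_p}.$$
We have $\eta_L[k]=2^{-Ld}\check\eta(2^{-L}k)$. So the last term tends to $0$ if $p>1$, and also if $p=1$ and $\sum g_k=0$. In these cases Fatou's lemma gives
$$\|\mu(D)g\|\lesssim\|g\|.\tag{11}$$

*Step 2: the kernel.* The function $m_0=(2\pi i\xi_1)^n/P_n(\xi)$ is even, homogeneous of degree $0$, and smooth off $0$. It is not constant, since it vanishes at $e_2$ but not at $e_1$. Hence its inverse Fourier transform agrees off $0$ with a smooth even function $G\not\equiv0$, homogeneous of degree $-d$.

The inverse transform of $m_0(1-\eta_{l+1})$ decays rapidly at infinity. The function $\mu'=\mu-m_0\eta_{l+1}$ has compact support and satisfies $|D^\nu\mu'|\lesssim_\nu|\xi|^{1-|\nu|}$. By dyadic decomposition, its inverse transform is $O(|x|^{-d-1})$. Thus
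$$\mu[k]=G(k)+O(|k|^{-d-1}).$$
Choose a unit vector $e$ with $G(e)\ne0$. Let $\Gamma=-\Gamma$ be the set of sufficiently long lattice vectors in a sufficiently narrow double cone about $\pm e$. For a unimodular constant $\omega$,
$$\operatorname{Re}(\omega\mu[k])\gtrsim|k|^{-d}\qquad(k\in\Gamma).\tag{12}$$

*Step 3: $p=1$ and $p=\infty$ are impossible.* If $p=\infty$, (11) gives
$$\sum_k|\mu[k]|/u(x-k)\lesssim1/u(x).$$

If $p=1$, apply (11) to $g=\delta_x-\delta_y$ and let $y\to\infty$. If $\inf u=0$, choose the points $y$ so that $u(y)\to0$. Otherwise use $u(y)\le C_uu(x)$. In both cases Fatou's lemma gives
$$\sum_k|\mu[k]|u(x+k)\le C_uu(x).$$

So for either endpoint there is a positive function $U$ on $\mathbb Z^d$ with $\sum_{k\in\Gamma}|k|^{-d}U(x+k)\le CU(x)$. By Schur's test, convolution with the even kernel $|k|^{-d}\mathbf 1_\Gamma$ is bounded on $\ell_2$. But this kernel is nonnegative and not summable. Testing on indicators of large cubes gives a contradiction.

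*Step 4: the $A_p$ condition.* We follow the classical argument in [10, Ch. V, §4.6]. Let $I\subset\mathbb Z^d$ be a cube of side $R\in\mathbb N$. Let $I'$ be its translate by a lattice vector nearest to $NRe$, where $N$ is a large fixed number. All differences between points of $I$ and $I'$ lie in $\Gamma$ and have length $\asymp R$.

By (12), if $g\ge0$ is supported in one of the two cubes, then $|\mu(D)g|\gtrsim R^{-d}\sum g_k$ on the other. Taking $g=\mathbf 1_{I'}$ in (11) gives $\|\mathbf 1_I\|\lesssim\|\mathbf 1_{I'}\|$. Taking $g=u^{-q}\mathbf 1_I$ gives
$$R^{-d}\Big(\sum_Iu^{-q}\Big)\|\mathbf 1_{I'}\|\lesssim\Big(\sum_Iu^{-q}\Big)^{1/p}.$$
Together,
$$\Big(\sum_Iu^p\Big)^{1/p}\Big(\sum_Iu^{-q}\Big)^{1/q}\lesssim R^d.$$
By (1), $u$ is comparable to a constant on every unit cube. So $u_j^p\in A_p(\mathbb R^d)$ uniformly in $j$, which is (A). Theorem 1 is proved. ∎

## 5. Proof of Theorem 2

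The example is a lacunary sum of translated oscillating multipliers, of the classical Hirschman–Wainger type.

*Parameters.* Choose $\gamma'$ with $\max\{\gamma,n,\alpha\}<\gamma'<\gamma_*$, and put $s=\gamma'-\alpha>0$. There are $\sigma\ge0$ and $\tau>1+\sigma$ with
$$\sigma d/2<\tau s<n+\theta\sigma d/2.\tag{13}$$
If $s<n$, take $\sigma=0$ and $\tau$ slightly larger than 1.

If $s\ge n$, then $s<nd/(2n+(1-\theta)d)\le d/2$. Put $\tau_0=d/(d-2s)$ and $\sigma=\tau_0-1$. Then $\sigma d/2=\tau_0s$ and $(1-\theta)\tau_0s<n$. So any $\tau$ slightly larger than $\tau_0$ works.

Let $L$ run over $2^4,2^5,\dots$, and put $\lambda=L^\sigma$ and $H=\lceil L^\tau\rceil$.

*A kernel bound.* Let $\chi_1$ range over a bounded set of $C_c^\infty(\{1<|\xi|<2\})$, and let $t\in\mathbb R$. The sequence $y$ with symbol $\chi_1(L\xi)e^{i\pi t|L\xi|^2}$ satisfies
$$|y_k|\lesssim_N(L\rho)^{-d/2}\langle k/\rho\rangle^{-N},\qquad\rho=L\langle t\rangle.\tag{14}$$
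For $|k|\le4\rho$, this follows from the trivial bound $|y_k|\lesssim L^{-d}$ and the fact that the Fourier transform of $e^{i\pi t|\xi|^2}$ has modulus $|t|^{-d/2}$. For $|k|>4\rho$, integrate by parts. In particular, for all $1\le p\le\infty$,
$$\|y\|_{\ell_p}\lesssim L^{-d/2}\rho^{d(1/p-1/2)}.$$

*The generators.* Fix a nonzero real even $\chi\in C_c^\infty(\{1<|\xi|<2\})$. Put
$$r=\sum_Lr_L,\qquad r_L(\xi)=H^{-\gamma'}\chi(L\xi)e^{i\pi\lambda|L\xi|^2+2\pi iH\xi_1}.$$
The supports of the $r_L$ are disjoint and lie in $\{|\xi|\le1/8\}$. Since $L\lambda\le H$, we have $\|r_L\|_{C^\gamma}\lesssim H^{\gamma-\gamma'}$. Thus $r\in C^\gamma$. Also $r=O(|\xi|^{\gamma'})=O(|\xi|^n)$.

By (14), $\|r_L\|_{\mathbb W_{\langle\cdot\rangle^\alpha}}\lesssim H^{-s}\lambda^{d/2}$, which is summable by (13). Therefore
$$\varphi=(1-r)(D)\Phi,\qquad\tilde\varphi=\Phi$$
have the required regularity, and $a=1-r$ near $0$.

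*The weight.* Let
$$Y=\bigcup_{m\ge1}\{4^m\le|x|\le2\cdot4^m\},\qquad w=(1+\operatorname{dist}(\cdot,Y))^\alpha.$$
Then $w\in\mathcal W^\alpha$ with $w^*=\langle\cdot\rangle^\alpha$.

Suppose that (J) holds for some $M$ and some fixed $j$. From now on constants may depend on $M$ and $j$. Let $c$ have a smooth symbol supported in $\{|\xi|\le1/8\}$. For $f=S_\Phi c$ we have $\Lambda_\Phi(f-Qf)=r(D)c$. Lemma 5(ii), applied to $\Phi$, then gives
$$\|r(D)c\|\lesssim|c|_n\tag{15}$$
for the weight $u_j$. Translating $c$ and using (1), we get (15) uniformly for the weights $u_j(\cdot+x)$, $x\in\mathbb R^d$.

Take $e=M^{*j}e_1/|M^{*j}e_1|$ and $x_m=2\cdot4^mM^je$. As $m\to\infty$,
$$u_j(k+x_m)\to\big(1+(k_1)_+/|M^{*j}e_1|\big)^{-\alpha}.$$
By dominated convergence, (15) holds for the weight $u_*(k)=(1+(k_1)_+)^{-\alpha}$. We use this weight below.

*The test sequences.* Put $t=0$ if $p\le2$ and $t=-\lambda$ if $p>2$. Let $\rho=L\langle t\rangle$ and $\rho'=L\langle t+\lambda\rangle$. Let $c$ have the symbol
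$$\chi(L\xi)e^{i\pi t|L\xi|^2-2\pi iH\xi_1}.$$
By (14), for $|\beta|=n$,
$$|(\nabla^\beta c)_k|\lesssim_NL^{-n}(L\rho)^{-d/2}\langle(k-He_1)/\rho\rangle^{-N}.$$
On $|k-He_1|\le H/2$ we have $u_*\lesssim H^{-\alpha}$. Since $\tau>1+\sigma$, the remaining tail is smaller than any negative power of $L$. Hence
$$|c|_n\lesssim H^{-\alpha}L^{-n-d/2}\rho^{d(1/p-1/2)}.$$

Next, $r(D)c=H^{-\gamma'}y$, where $y$ has the symbol $\chi^2(L\xi)e^{i\pi(t+\lambda)|L\xi|^2}$. The sequence $y$ is even, $u_*=1$ for $k_1\le0$, and $\|y\|_{\ell_2}^2\asymp L^{-d}$. So by Hölder's inequality and (14),
$$\|y\|\ge\tfrac12\|y\|_{\ell_p}\ge\frac{\|y\|_{\ell_2}^2}{2\|y\|_{\ell_q}}\gtrsim L^{-d/2}(\rho')^{d(1/p-1/2)}.$$
Consequently, by (13),
$$\frac{\|r(D)c\|}{|c|_n}\gtrsim H^{-s}L^n\lambda^{\theta d/2}\asymp L^{\,n+\theta\sigma d/2-\tau s}\to\infty.$$
This contradicts (15). ∎

## 6. Proofs of the corollaries

**Proof of Corollary 3.** Condition (W) holds because $\sup_j\|M^{-j}\|<\infty$. By Theorem 1, it remains to show that, for $1<p<\infty$, (A) holds if and only if $\alpha p<\kappa=\kappa(M)$.

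Let $\lambda$ be the least modulus of an eigenvalue of $M$. Let $m$ be the largest size of a corresponding Jordan block. By the Jordan form, the sequence $\lambda^jj^{1-m}M^{-j}$ is bounded, and all its limit points have rank $\kappa$. Thus the $\kappa$ largest singular values of $M^{-j}$ are comparable, and the others are of smaller order as $j\to\infty$.

The weight is radial. So we may replace the ellipsoids in (A) by boxes $\Pi$ with sides parallel to the axes. Their side lengths $s_1\ge\dots\ge s_d$ are proportional to the singular values of $M^{-j}$. Write $x'=(x_1,\dots,x_\kappa)$.

Suppose $\alpha p<\kappa$, and put $\rho=\sup_\Pi\langle x\rangle$. If $\rho\ge2\operatorname{diam}\Pi$, then $\langle x\rangle\asymp\rho$ on $\Pi$. Otherwise
$$\frac1{|\Pi|}\int_\Pi w^{-p}\le\frac1{|\Pi|}\int_\Pi|x'|^{-\alpha p}dx\lesssim s_1^{-\alpha p}\lesssim\rho^{-\alpha p}.$$
Since $w\le\rho^\alpha$ on $\Pi$, (A) follows.

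Suppose $\alpha p\ge\kappa$. Centre $\Pi$ at $0$, take $s_1=R$, and choose $j$ so large that $s_i\le1$ for $i>\kappa$. The $p$-th power of the quantity in (A) is then at least a constant times
$$R^{\alpha p-\kappa}\int_{|x'|<cR}\langle x'\rangle^{-\alpha p}dx'.$$
This tends to infinity with $R$. ∎

The sufficiency argument, applied to segments with 1 in place of $\kappa$, also shows that $\langle\cdot\rangle^{-\alpha p}$ is uniformly in $A_p(\mathbb R)$ on all lines when $\alpha p<1$. This justifies the remark after Corollary 4.

**Proof of Corollary 4.** Apply the fundamental theorem of calculus in each variable. This expresses $\hat\varphi$ as an integral of indicators of boxes against a finite measure. The multiplier of such a box is a product of combinations of modulated one-dimensional Hilbert transforms.

The Hilbert transform is bounded on $L_p$ with an $A_p(\mathbb R)$ weight [11]. So $T_{\hat\varphi}$ is bounded on $L_{p,u_j}$, uniformly in $j$. The same holds for $S_\varphi=T_{\hat\varphi}S_\Psi$, where $\Psi$ is a Schwartz function with $\hat\Psi=1$ on $[-1,1]^d$. In particular, the series defining $Q_jf$ converges in norm.

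For $l$ large, define $\varphi_0$ by $\hat\varphi_0=\eta_l\hat\varphi$. Since $\hat\varphi$ is continuous and nonzero at $0$, the origin is interior to its box. Thus $\hat\varphi_0\in C^{\max\{d,\gamma\}}$.

Since $\alpha<1$ and $\gamma>\alpha+1$, we have $\max\{d,\gamma\}>\alpha+d/2$. By the Plancherel theorem and the Cauchy–Schwarz inequality, $\langle\cdot\rangle^\alpha\varphi_0\in L_1$. So $\varphi_0=\varphi_0*\Phi\in\mathcal L_{\infty,v}$, and Theorem 1(a) applies to the pair $(\varphi_0,\tilde\varphi)$.

Finally, $S_\varphi-S_{\varphi_0}=S_\varphi(1-\eta_l)(D)$. By (3) and Lemma 5(i),
$$\|(S_\varphi-S_{\varphi_0})\Lambda f\|\lesssim|\Lambda f|_n\lesssim K(f).$$
This proves (J). ∎
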